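\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{ques}{Question}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\tr}{tr}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[Morse inequalities and the lifted angle]{Morse inequalities and the lifted angle for the deformed Hermitian-Yang-Mills equation}
\author{Claude}
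\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 53C55; Secondary: 32L10, 14F17.}
\keywords{Deformed Hermitian-Yang-Mills equation, lifted angle, holomorphic Morse inequalities}

\begin{abstract}
We prove holomorphic Morse inequalities for the deformed Hermitian-Yang-Mills equation on projective manifolds, in every dimension and every phase. For real N\'eron-Severi classes they show that the lifted angle is independent of the K\"ahler metric in its class and is computed by coherent cohomology. This solves, for such classes, the lifted angle problem of Collins-Xie-Yau and Collins-Yau. The inequalities also give algebraic obstructions from subvarieties of every codimension, with no restriction on the phase.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X^n,\omega)$ be a connected compact K\"ahler manifold and let $\alpha$ be a closed real $(1,1)$ form, with eigenvalues $\lambda_1,\dots,\lambda_n$ relative to $\omega$. The function
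\[
Q_\omega(\alpha)=\sum_{i=1}^n\arccot\lambda_i\in(0,n\pi)
\]
is a real lift of the argument of $(\alpha+\ii\omega)^n/\omega^n$. The deformed Hermitian-Yang-Mills (dHYM) equation for $\alpha_\varphi=\alpha+\ii\partial\bar\partial\varphi$ is
\begin{equation}\label{dHYM}
Q_\omega(\alpha_\varphi)=\theta_0,
\end{equation}
where $\theta_0$ is a real constant. For an irreducible subvariety $V\subset X$ of dimension $p$, write
\[
z_V=\int_V(\alpha+\ii\omega)^p .
\]
If \eqref{dHYM} holds, then $z_X\in\R_{>0}\cdot e^{\ii\theta_0}$. So the classes $[\alpha]$ and $[\omega]$ determine $\theta_0$ modulo $2\pi$. The real number $\theta_0$ is called the lifted angle.

The equation comes from mirror symmetry \cite{LYZ,MMMS}, where it corresponds to the special Lagrangian equation, and its solvability is expected to reflect an algebraic stability condition. In the supercritical range $\theta_0<\pi$, Collins-Jacob-Yau \cite{CJY} conjectured a criterion in terms of the arguments of the numbers $z_V$. After work of Chen \cite{Chen}, Song \cite{Song} and Datar-Pingali \cite{DP}, it was proved for projective manifolds by Chu-Lee-Takahashi \cite{CLT}. The critical case $\theta_0=\pi$ is treated in \cite{FYZ,FLZZ}, and the range $\theta_0\geq(n-1)\pi$ follows by changing the sign of $\alpha$. In the remaining range the level sets of $Q_\omega$ are not convex, and the inequalities of \cite{CJY} are no longer necessary; see \cite[Remark 1.10]{Chen} and \cite{JS,COS}.

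A stability condition that covers all phases has to predict the lifted angle first. When $z_X\neq0$, consider the space of almost calibrated forms
\[
\cH_\omega=\left\{\varphi\in C^\infty(X):\Re\left(\overline{z_X}\,(\alpha_\varphi+\ii\omega)^n\right)>0\right\}.
\]
If $\cH_\omega\neq\emptyset$, there is a unique argument $\theta_0$ of $z_X$ such that $|Q_\omega(\alpha_\varphi)-\theta_0|<\frac\pi2$ for all $\varphi\in\cH_\omega$. It is called the analytic lifted angle, and it is the constant in \eqref{dHYM} whenever a solution exists. Its uniqueness comes from the maximum principle, which needs $\omega$ to be fixed. Collins-Xie-Yau \cite{CXY} pointed out that the angle is not a priori determined by cohomology. This leads to the following problem, see \cite[Section 8]{CY} and \cite[Section 3]{CS}.

\begin{ques}\label{question}
Is the analytic lifted angle determined by the classes $[\alpha]$ and $[\omega]$, and can it be computed algebraically?
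\end{ques}

Collins-Yau \cite{CY} proposed to use the winding angle of the path $t\mapsto\int_X(\alpha+\ii t\omega)^n$. Chern number inequalities show that it gives the angle of a solution on threefolds \cite{CXY,CY,Zhang}, and of a supercritical solution on fourfolds \cite{HJ}. Chu-Lee \cite{ChuLee} used it to characterize the threefolds carrying a solution with $\theta_0<\frac\pi2$. Lifts for invariant metrics on special manifolds were studied in \cite{JS,Correa}. We are not aware of a previous result in arbitrary dimension and phase.

We answer Question~\ref{question} when $X$ is projective and both classes lie in the real span $N^1(X)$ of the Chern classes of line bundles. This covers all line bundles on polarized manifolds. It also covers all classes when $h^{2,0}(X)=0$, for instance on Fano manifolds and on Calabi-Yau manifolds with holonomy $SU(n)$, $n\geq3$.

In Section~\ref{sec:prelim} we attach to the two classes a function $b_X:\R\setminus\pi\Z\to[0,\infty)$. Its values are limits of normalized dimensions of cohomology groups of line bundles on very general branched covers of $X$. No metric enters the definition. Put
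\begin{equation}\label{Theta}
\Theta_X^-=\inf\{\psi:b_X(\psi)>0\},\qquad \Theta_X^+=\sup\{\psi:b_X(\psi)>0\}-\pi .
\end{equation}

\begin{thm}\label{thm:angle}
Let $X$ be projective and let $[\alpha],[\omega]\in N^1(X)$, with $[\omega]$ K\"ahler.
\begin{enumerate}
\item[(i)] For any $\alpha_0,\alpha_1\in[\alpha]$ and any K\"ahler forms $\omega_0,\omega_1\in[\omega]$,
\[
\min_X Q_{\omega_0}(\alpha_0)\leq\max_X Q_{\omega_1}(\alpha_1).
\]
\item[(ii)] If $\cH_\omega\neq\emptyset$, then $0\leq\Theta_X^+-\Theta_X^-<\pi$, and the analytic lifted angle is the unique argument of $z_X$ in $[\Theta_X^-,\Theta_X^+]$. In particular, it is the same for all K\"ahler forms in $[\omega]$ for which it is defined.
\end{enumerate}
\end{thm}

This is a consequence of the following Morse inequalities, in which the angle takes the place of the index of a curvature form.

\begin{thm}\label{thm:morse}
In the setting of Theorem~\ref{thm:angle}, let $\alpha$ and $\omega$ be any representatives, with $\omega$ K\"ahler. For every $\psi\in\R\setminus\pi\Z$,
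\begin{align}
b_X(\psi)&\leq\int_{\{\psi-\pi<Q_\omega(\alpha)<\psi\}}\Im\left(e^{\ii\psi}(\alpha-\ii\omega)^n\right),\label{upper}\\
\sum_{k\in\Z}b_X(\psi+2k\pi)&\geq\Im\left(e^{\ii\psi}\,\overline{z_X}\right).\label{lower}
\end{align}
\end{thm}

The numbers $\Theta_V^\pm$ are also defined for subvarieties $V$. They give a form of the Collins-Jacob-Yau inequalities that holds in every phase.

\begin{thm}\label{thm:obstruction}
In the setting of Theorem~\ref{thm:angle}, suppose that \eqref{dHYM} is solvable for some K\"ahler form in $[\omega]$. Then $\Theta_X^-=\Theta_X^+=\theta_0$, and every irreducible subvariety $V$ of dimension $0<p<n$ satisfies
\begin{equation}\label{obstruction}
\theta_0-(n-p)\pi<\Theta_V^-,\qquad \Theta_V^+<\theta_0 .
\end{equation}
Conversely, suppose that $z_X\in\R_{>0}\cdot e^{\ii\theta_0}$ with $\theta_0\in(0,\pi)$, and that $z_V\neq0$ and $\Theta_V^+<\theta_0$ for all such $V$. Then \eqref{dHYM} is solvable for every K\"ahler form in $[\omega]$.
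\end{thm}

The converse part reduces to \cite{CLT}. For $\pi\leq\theta_0\leq(n-1)\pi$ we make no general claim of sufficiency. On the following manifold, however, the obstruction is sharp in all phases.

\begin{prop}\label{prop:blowup}
Let $X$ be the blow-up of $\mathbb{CP}^n$ at a point, $n\geq2$, with hyperplane class $H$ and exceptional divisor $E$. Write $[\alpha]+\ii[\omega]=\zeta_2H-\zeta_1E$, where $0<\Im\zeta_1<\Im\zeta_2$. Then \eqref{dHYM} is solvable for some K\"ahler form in $[\omega]$ if and only if
\begin{equation}\label{blowup}
\zeta_2^n-\zeta_1^n\in\R_{>0}\cdot e^{\ii\theta_0},\qquad \theta_0-\pi<(n-1)\arg\zeta_j<\theta_0\quad(j=1,2),
\end{equation}
where $\arg\zeta_j\in(0,\pi)$.
\end{prop}

Metrics with Calabi symmetry were treated by Jacob-Sheu \cite{JS}. The new point is that \eqref{blowup} is necessary for every K\"ahler metric.

The proof of Theorem~\ref{thm:morse} starts from the identity
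\[
\Im\left(e^{\ii\theta}(\alpha-\ii\omega)^n\right)=\sin(\theta-\partial_s)(\alpha+s\omega)^n\big|_{s=0}.
\]
Euler's product writes the sine as a limit of products of real operators $1-c\,\partial_s$. We realize each factor geometrically, by passing to a branched cover on which $c\,\omega$ splits into forms of rank one, one on each sheet. The directions can be chosen so that the Morse integrand does not change. Once all factors are used, Demailly's inequality \cite{Demailly} applies. The covers depend on the metrics, but they all lie in one irreducible algebraic family, and semicontinuity removes this dependence.

Several ingredients have antecedents. The operator $1-\partial$ appears as an average of rank one perturbations in Marcus-Spielman-Srivastava \cite{MSS}. Eisenbud-Schreyer \cite{ES} produced bundles with cohomology in a single degree by pushing forward line bundles from products of curves. Faltings \cite{Faltings} tested semistability on curves by the cohomology of a twist, and Li \cite{Li25} described stability conditions by real-rooted polynomials. We think of $\Theta_X^\pm$ as the extreme phases of a Harder-Narasimhan filtration, but we do not prove that they arise from the stability conditions of \cite{Li26}.

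\medskip

Section~\ref{sec:prelim} fixes notation and defines $b_X$. Theorem~\ref{thm:morse} is proved in Section~\ref{sec:morse}, and Theorems~\ref{thm:angle} and~\ref{thm:obstruction} in Section~\ref{sec:angle}. Section~\ref{sec:blowup} treats the blow-up of $\mathbb{CP}^n$.

\section{Preliminaries and notations}\label{sec:prelim}

From now on all manifolds are connected, projective and of positive dimension. Line bundles are written additively and share a symbol with their Chern classes. Pull-backs are often left implicit.

For a line bundle $L$ on an $n$-dimensional manifold $Y$, set
\[
\hat h^q(Y,L)=\limsup_{k\to\infty}\frac{n!}{k^n}\,h^q(Y,kL).
\]
By K\"uronya \cite{Kuronya}, this depends only on the class of $L$, is homogeneous of degree $n$, and extends to a continuous function on $N^1(Y)$. Let $\gamma$ be a smooth closed real $(1,1)$ form with class in $N^1(Y)$. Let $Y(\gamma,q)$ be the set where $\gamma$ is nondegenerate with $q$ negative eigenvalues. Then
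\begin{align}
\hat h^q(Y,[\gamma])&\leq\int_{Y(\gamma,q)}(-1)^q\gamma^n,\label{demailly}\\
(-1)^q\int_Y\gamma^n&\leq\sum_{q'\equiv q \bmod 2}\hat h^{q'}(Y,[\gamma]).\label{RR}
\end{align}
For rational classes these are Demailly's Morse inequality \cite{Demailly} and a consequence of Riemann-Roch. They extend to real classes by continuity.

\medskip

We next introduce a twisted version of the integrand in \eqref{demailly}. Write $D_B$ for the derivative in the direction $B$ on the space of complex $n\times n$ matrices. The following is a form of the Lieb-Sokal lemma \cite{LS}.

\begin{lma}\label{lma:realrooted}
Let $B_1,\dots,B_N$ be semipositive Hermitian matrices, let $c_1,\dots,c_N\in\R$, and put $f=\prod_j(1-c_jD_{B_j})\det$. For every Hermitian matrix $A$, the polynomial $s\mapsto f(A+sI)$ is monic of degree $n$ and has only real roots.
\end{lma}

\begin{proof}
The polynomial is real and monic. So it suffices to show that $f$ has no zero on the set $\mathcal S$ of matrices $A+\ii B$ with $A,B$ Hermitian and $B>0$. This holds for $\det$. Suppose that it holds for a polynomial $f$, and let $Z\in\mathcal S$ and $B\geq0$. All roots $t_i$ of $t\mapsto f(Z+tB)$ have $\Im t_i<0$. Hence $D_Bf(Z)/f(Z)=-\sum_i t_i^{-1}$ is either zero or not real. Therefore $(1-cD_B)f(Z)\neq0$ for $c\in\R$, and we conclude by induction.
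\end{proof}

For a monic real-rooted polynomial $p$ of degree $n$, set $\mu^q(p)=|p(0)|$ if $p$ has exactly $q$ positive roots, counted with multiplicity, and $\mu^q(p)=0$ otherwise. This is a continuous function of $p$, because the number of positive roots is locally constant where $p(0)\neq0$. For $\bc=(c_1,\dots,c_N)\in\R^N$ and Hermitian $A$, define
\[
g_\bc(t)=\prod_{j=1}^N(1-c_jt),\qquad P_\bc=g_\bc(D_I)\det,\qquad \mu_\bc^q(A)=\mu^q\big(s\mapsto P_\bc(A+sI)\big).
\]
These functions are invariant under unitary conjugation. Like $\det$, the polynomial $P_\bc$ is affine along every line whose direction has rank one.

If $\omega>0$ and $A$ is the matrix of a real $(1,1)$ form $\gamma$ in an $\omega$-unitary frame, put $\mu^q_\bc(\gamma,\omega)=\mu^q_\bc(A)\,\omega^n$. Then
\begin{equation}\label{mu-bound}
0\leq\mu^q_\bc(\gamma,\omega)\leq|P_\bc(\gamma,\omega)|,\qquad P_\bc(\gamma,\omega):=g_\bc(\partial_s)(\gamma+s\omega)^n\big|_{s=0}.
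\end{equation}
Both forms are unchanged when $(\bc,\omega)$ is replaced by $(\bc/r,r\omega)$ with $r>0$. For $N=0$, the form $\mu_\bc^q(\gamma,\omega)$ is the integrand of \eqref{demailly}.

\medskip

We now describe the branched covers. Let $\T=\C/\Z[\ii]$, with origin $o$, coordinate $w$ and unit area form $\eta=\frac{\ii}{2}dw\wedge d\bar w$. Put
\[
d=2n,\qquad \V=H^0(\T,\mathcal O(d\cdot o)),\qquad X_j=X\times\T^j .
\]
Let $F_i$ be the pull-back of $\mathcal O(o)$ from the $i$-th copy of $\T$, and let $M_j=d^j(F_1+\dots+F_{j-1})$. Fix an ample line bundle $H$ on $X$. A \emph{tower of type} $\bm=(m_1,\dots,m_N)$ is a sequence of sections
\[
s_j\in H^0(X_j,m_jH+M_j+dF_j)=H^0(X_{j-1},m_jH+M_j)\otimes\V
\]
with the following property. Starting from $Y_0=X$, the zero scheme $Y_j$ of $s_j$ in $Y_{j-1}\times\T$ is a smooth divisor, finite over $Y_{j-1}$, for $j=1,\dots,N$. Each map $Y_j\to Y_{j-1}$ is then flat of degree $d$, and $Y_j$ is connected because it is an ample divisor.

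The towers of type $\bm$ form a Zariski open subset of a vector space. It is nonempty once all $m_jH$ are globally generated. Indeed, smoothness follows from Bertini's theorem. Finiteness means that $s_j$, as a section of a vector bundle of rank $d>n$, has no zero on $Y_{j-1}$, and this holds for general $s_j$. Thus the manifolds $Y_N$ form a smooth projective family over an irreducible base.

Choose line bundles spanning $N^1(X)$. Together with the $F_j$ they generate a countable group. By semicontinuity, a very general tower minimizes $h^q(Y_N,L)$ for all $q$ and all $L$ in this group at once. By homogeneity and continuity, it minimizes $\hat h^q(Y_N,\cdot)$ on the real span of the group.

\begin{defn}\label{def:h}
For $[\alpha]\in N^1(X)$ and $\bc\in\R^N$, define
\[
h^q_\bc([\alpha],H)=\limsup_{m_1\to\infty}\cdots\limsup_{m_N\to\infty}\ \frac1{d^N}\,\hat h^q\Big(Y_N,\ [\alpha]-\sum_{j=1}^N\frac{d\,c_j}{m_j}F_j\Big),
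\]
where $Y_N$ belongs to a very general tower of type $\bm$. The limit in $m_N$ is taken first and the limit in $m_1$ last.
\end{defn}

\begin{defn}\label{def:b}
Let $[\alpha],[\omega]\in N^1(X)$ with $[\omega]$ nef. Write $\psi\in\R\setminus\pi\Z$ as $\psi=\theta+q\pi$ with $\theta\in(0,\pi)$ and $q\in\Z$, and let $\bc(\theta,l)=\big((\theta+j\pi)^{-1}\big)_{j=-l}^{l}$. Define
\[
b_X(\psi)=\sin\theta\cdot\limsup\ h^q_{\bc(\theta,l)/r}([\alpha],H).
\]
The upper limit is taken as $l\to\infty$ and $H/r\to[\omega]$, over ample line bundles $H$ and numbers $r>0$ such that $H/r-[\omega]$ is a K\"ahler class.
\end{defn}

Note that $b_X$ vanishes outside $(0,(n+1)\pi)$. We define $\Theta_X^\pm$ by \eqref{Theta}, with $\inf\emptyset=+\infty$ and $\sup\emptyset=-\infty$. For an irreducible subvariety $V\subset X$ we fix a resolution $\tilde V\to V$, taking $\tilde V=V$ if $V$ is smooth. We define $b_V$ and $\Theta_V^\pm$ using the pulled back classes on $\tilde V$. All statements below hold for any choice of resolution.

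\section{Proof of Theorem~\ref{thm:morse}}\label{sec:morse}

We first bound the numbers $h^q_\bc$ for a fixed vector $\bc$, and then let $g_\bc$ tend to the sine function. Two algebraic lemmas come first.

\begin{lma}\label{lma:euler}
We have $\displaystyle(-1)^q\int_XP_\bc([\alpha],H)\leq\sum_{q'\equiv q\bmod 2}h^{q'}_\bc([\alpha],H)$.
\end{lma}

\begin{proof}
Let $\gamma_j=[\alpha]-\sum_{i\leq j}\frac{dc_i}{m_i}F_i$ and $I_j(s)=d^{-j}\int_{Y_j}(\gamma_j+sH)^n$. Put $\beta=\gamma_{j-1}+sH$. Since $F_j^2=0$,
\begin{align*}
d^jI_j(s)&=\int_{Y_{j-1}\times\T}\Big(\beta^n-\frac{ndc_j}{m_j}\beta^{n-1}F_j\Big)(m_jH+M_j+dF_j)\\
&=d\int_{Y_{j-1}}\Big(\beta^n-nc_j\,\beta^{n-1}\Big(H+\frac{M_j}{m_j}\Big)\Big).
\end{align*}
Hence $I_j\to(1-c_j\partial_s)I_{j-1}$ as $m_j\to\infty$ with $m_1,\dots,m_{j-1}$ fixed. The iterated limit of $I_N(0)$ is therefore $\int_XP_\bc([\alpha],H)$. Now apply \eqref{RR} to $\gamma_N$ on a very general tower, and use the subadditivity of upper limits.
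\end{proof}

\begin{lma}\label{lma:extend}
Let $Y_0,\dots,Y_{j-1}$ be a tower. For all large $m$, every section of $mH+M_j$ on $Y_{j-1}$ extends to $X_{j-1}$.
\end{lma}

\begin{proof}
We may assume $j\geq2$. Let $p:Y_{j-1}\to X$ be the projection. A fibre $\Gamma$ of $p$ is a subscheme of $\T^{j-1}$ of length $d^{j-1}$. Its image in the $i$-th factor is a divisor $\Gamma_i$ of degree at most $d^{j-1}<d^j$. So the sections of $\mathcal O(d^j\cdot o)$ on $\T$ restrict onto those on $\Gamma_i$. Since $\Gamma\subset\prod_i\Gamma_i$, the K\"unneth formula shows that $H^0(\T^{j-1},M_j)\to H^0(\Gamma,M_j)$ is surjective. By Nakayama's lemma,
\[
H^0(\T^{j-1},M_j)\otimes\mathcal O_X\longrightarrow p_*(M_j|_{Y_{j-1}})
\]
is surjective. Twist by $mH$ and apply Serre's vanishing theorem to the kernel.
\end{proof}

The next lemma trades one factor of $g_\bc$ for a perturbation of rank one. In the following three lemmas we write $\bc=(c,\bc')$ with $c\in\R$.

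\begin{lma}\label{lma:split}
For every Hermitian matrix $A$ there are orthogonal projections $\Pi_1,\dots,\Pi_n$ of rank one, with sum $I$, such that
\[
\mu^q_{\bc'}(A-nc\,\Pi_i)=\mu^q_\bc(A)\qquad\text{for all $i$ and $q$.}
\]
\end{lma}

\begin{proof}
Let $f=P_{\bc'}$. There is a Hermitian matrix $G$ with $D_Bf(A)=\tr(GB)$ for all $B$. Let $u_1,\dots,u_n$ be an orthonormal eigenbasis of $G$, and set
\[
e_i=\frac1{\sqrt n}\sum_{k=1}^n e^{2\pi\ii\, ik/n}\,u_k,\qquad \Pi_i=e_ie_i^* .
\]
The $e_i$ are orthonormal and $\tr(G\Pi_i)=\frac1n\tr G$. Fix $i$. For $t\in[0,1]$ let
\[
B_t=(1-t)I+tn\Pi_i\geq0,\qquad p_t(s)=\big((1-cD_{B_t})f\big)(A+sI).
\]
By Lemma~\ref{lma:realrooted}, each $p_t$ is monic and real-rooted. The value $p_t(0)=f(A)-c\tr G$ does not depend on $t$. If it is zero, then $\mu^q(p_t)=0$ for all $t$. If not, no root crosses the origin as $t$ varies. In both cases $\mu^q(p_0)=\mu^q(p_1)$.

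Finally, $p_0(s)=P_\bc(A+sI)$. Since $f$ is affine in the direction $\Pi_i$, we also have $p_1(s)=f(A-nc\,\Pi_i+sI)$.
\end{proof}

We now construct a cover whose sheets follow these directions over most of the manifold. In the next two lemmas, $Y$ is a manifold of dimension $n$, $H$ and $M$ are line bundles on $Y$, $\omega$ is a K\"ahler form in $c_1(H)$, and $\gamma$ is a smooth closed real $(1,1)$ form. We call a divisor $Y'\subset Y\times\T$ an \emph{$m$-cover} if it is the zero scheme of an element of $H^0(Y,mH+M)\otimes\V$, is smooth, and is finite over $Y$. Let $p:Y'\to Y$ denote the projection, and put
\[
\tau=\frac dm\,\eta|_{Y'} .
\]
This is a semipositive form of rank at most one. Where $p$ is unramified, $A$ and $T$ will denote the matrices of $p^*\gamma$ and $\tau$ in a $p^*\omega$-unitary frame.

\begin{lma}\label{lma:cover}
Let $\delta>0$. For all large $m$ there are an $m$-cover $Y'$ and a measurable set $G\subset Y$ with $\int_{Y\setminus G}\omega^n\leq\delta$, such that $p$ is unramified over $G$ and, at every point of $p^{-1}(G)$,
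\begin{equation}\label{good}
|\tr T-n|\leq\delta,\qquad |\mu^q_{\bc'}(A-cT)-\mu^q_\bc(A)|\leq\delta .
\end{equation}
\end{lma}

\begin{proof}
\emph{Step 1: the flat model.} The Weierstrass function $\sigma$ of the lattice $\Z[\ii]$ has simple zeros at the lattice points. It satisfies
\[
\sigma(w+\lambda)=\pm e^{\pi\bar\lambda(w+\lambda/2)}\sigma(w),\qquad\lambda\in\Z[\ii],
\]
with a sign depending only on $\lambda$ and unchanged under $\lambda\mapsto-\lambda$. Identify $\V$ with the space of entire functions that transform like $\sigma^d$, and fix a Hermitian norm on it. The formula
\[
S(z)(w)=\prod_{i=1}^n\sigma\Big(w-\frac{z_i}{\sqrt2}\Big)\,\sigma\Big(w+\frac{z_i}{\sqrt2}\Big)
\]
defines a holomorphic map $S:\C^n\to\V$. For $\nu$ in the lattice $\Lambda=\sqrt2\,\Z[\ii]^n$ it satisfies $S(z+\nu)=e^{\pi\bar\nu\cdot z+\pi|\nu|^2/2}S(z)$. Hence the normalized jet
\[
J(z)=e^{-\pi|z|^2/2}\big(S,\ \partial S-\pi(\bar z\cdot dz)S\big)\in\V\oplus\mathrm{Hom}(\C^n,\V)
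\]
is $\Lambda$-periodic up to scalar factors of modulus one. In particular it is bounded.

Consider a pair $(v,v')\in\V\oplus\mathrm{Hom}(\C^n,\V)$ such that $v$ has $d$ simple zeros $w_1,\dots,w_d\in\T$. Define its \emph{slopes} to be the covectors
\[
\xi\longmapsto-\frac{v'(\xi)(w_a)}{\partial_wv(w_a)},\qquad a=1,\dots,d.
\]
They depend continuously on the pair. They do not change if the pair is rescaled, or if a covector times $v$ is added to $v'$. So if $(v,v')$ consists of the value and the covariant derivative of a holomorphic $\V$-valued section of a line bundle, the slopes are the differentials of the $d$ branches of its zero set. Outside a closed periodic set $\Sigma$ of measure zero, the $d$ points $\pm z_i/\sqrt2\in\T$ are distinct, and the slopes of $J(z)$ are $\pm dz_i/\sqrt2$.

Fix a small $\delta'>0$. Choose a closed periodic set $\mathcal K\subset\C^n\setminus\Sigma$ whose complement has density at most $\delta'$. By compactness modulo $\Lambda$, there is $\ve_0>0$ with the following property.
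\begin{itemize}
\item[$(*)$] If $(v,v')$ is within $\ve_0$ of $J(z)$ for some $z\in\mathcal K$, then $v$ has $d$ simple zeros, and each slope is within $\delta'$ of some $\pm dz_i/\sqrt2$.
\end{itemize}

\smallskip

\emph{Step 2: a global section.} Give $H$ a metric with Chern form $\omega$, and give $M$ any smooth metric. Choose finitely many disjoint open subsets of $Y$, each relatively compact in a coordinate ball, whose union has full measure. Fix a large number $R$. In each of these open sets, take all cubes $K$ of the coordinate grid of side $R/\sqrt m$ that it contains. As $m\to\infty$ these cubes cover $Y$ up to measure $o(1)$. Below, $C$ denotes constants independent of $\delta'$, $R$ and $m$, and $m$ is always large in terms of $R$.

Let $x$ be the centre of a cube $K$. Apply Lemma~\ref{lma:split} to the matrix $A_x$ of $\gamma$ at $x$. After an affine change we obtain coordinates $\zeta$ centred at $x$ in which $\omega(x)=\frac{\ii}2\sum_i d\zeta_i\wedge d\bar\zeta_i$ and $\Pi_i$ is the matrix of $\frac{\ii}2d\zeta_i\wedge d\bar\zeta_i$. These changes of coordinates and their inverses are uniformly bounded. Put $z=\sqrt m\,\zeta$.

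There is a holomorphic frame of $H$ near $x$ of squared norm $e^{-\pi|\zeta|^2+O(|\zeta|^3)}$. It yields a holomorphic frame $e_K$ of $mH+M$ on $K$ with
\[
|e_K|^2=e^{-\pi|z|^2-\rho_K},
\]
where $\rho_K\to0$ in $C^1(K)$ with respect to $z$ as $m\to\infty$, uniformly in $K$. Choose a cut-off function $\phi_K$ supported in $K$, equal to $1$ outside a boundary layer of width $1/\sqrt m$, with $|d\phi_K|\leq C\sqrt m$. Set
\[
\tilde s=\sum_K\phi_K\,S(z)\,e_K .
\]
We have $|S(z)e_K|\leq C$ on $K$, and the boundary layers have total measure at most $C/R$. Hence $\|\bar\partial\tilde s\|_{L^2}^2\leq Cm/R$.

The curvature of $mH+M-K_Y$ is at least $m\omega/2$. H\"ormander's estimate \cite[Chapter VIII]{DemaillyBook} therefore gives a smooth $u$ with $\bar\partial u=\bar\partial\tilde s$ and $\|u\|^2_{L^2}\leq C/R$. The Bochner-Kodaira identity for sections gives
\[
\|\nabla^{1,0}u\|^2_{L^2}\leq C\big(\|\bar\partial u\|^2_{L^2}+m\|u\|^2_{L^2}\big)\leq Cm/R .
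\]
The section $s=\tilde s-u$ lies in $H^0(Y,mH+M)\otimes\V$.

\smallskip

\emph{Step 3: the good set.} On $K$, we express the pair formed by a section and its derivative $\nabla^{1,0}$ in the coordinates $z$ and the unit frame $e_K/|e_K|$. Let $G$ be the set of points $y$ in the cubes such that
\begin{itemize}
\item $\phi_K=1$ near $y$;
\item $z(y)\in\mathcal K$;
\item the pair of $u$ at $y$ has norm at most $\ve_0/4$.
\end{itemize}
In the coordinates $z$, each $K$ is a union of fundamental domains of $\Lambda$ up to a proportion $C/R$ of its volume. Together with Chebyshev's inequality, this gives
\[
\int_{Y\setminus G}\omega^n\leq C\big(\delta'+R^{-1}+\ve_0^{-2}R^{-1}\big)+o(1).
\]
This is at most $\delta$ if we take $\delta'$ small, then $R$ large, and then $m$ large.

At $y\in G$ the pair of $\tilde s$ is $J(z(y))+o(1)$. So the pair of $s$ is within $\ve_0/2$ of $J(z(y))$. Since $mH+M$ is globally generated, a general small perturbation of $s$ defines an $m$-cover $Y'$, and its pair on $G$ is still within $\ve_0$ of $J(z(y))$.

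By $(*)$, the map $p$ is unramified over $G$. At each point of $p^{-1}(y)$ we have $dw=\sqrt m\,\big(\pm d\zeta_i/\sqrt2+O(\delta')\big)$ for some $i$. Since $d=2n$, this means that in a suitable unitary frame
\[
T=n\Pi_i+O(\delta')+o(1),\qquad A=A_x+o(1).
\]
Now \eqref{good} follows from Lemma~\ref{lma:split} and the uniform continuity of $\mu^q_{\bc'}$ and $\mu^q_\bc$ on bounded sets, provided $\delta'$ was chosen small enough.
\end{proof}

On the remaining part of $Y'$ the form $\tau$ may be very large. Its total mass is cohomological, however, and that suffices.

\begin{lma}\label{lma:step}
Let $\ve>0$. For all large $m$ there are an $m$-cover $Y'$ and a K\"ahler form $\omega'\in c_1(p^*H)$ such that
\[
\frac1d\int_{Y'}\mu^q_{\bc'}(p^*\gamma-c\tau,\omega')\leq\int_Y\mu^q_\bc(\gamma,\omega)+\ve .
\]
\end{lma}

\begin{proof}
Take $Y'$ and $G$ from Lemma~\ref{lma:cover}, and let $\gamma'=p^*\gamma-c\tau$. We first use $p^*\omega$ in place of $\omega'$. It is positive almost everywhere. By \eqref{good},
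\begin{equation}\label{goodpart}
\frac1d\int_{p^{-1}(G)}\mu^q_{\bc'}(\gamma',p^*\omega)\leq\int_Y\mu^q_\bc(\gamma,\omega)+C\delta .
\end{equation}
The matrix $A$ is bounded, $T\geq0$ has rank at most one, and $P_{\bc'}$ is affine in rank one directions. Hence $|P_{\bc'}(A-cT)|\leq C(1+\tr T)$. It follows that, almost everywhere on $Y'$,
\begin{equation}\label{badpart}
\mu^q_{\bc'}(\gamma',p^*\omega)\leq C\,\Omega,\qquad\Omega:=\omega^n+\tau\wedge\omega^{n-1},
\end{equation}
with $C$ independent of $m$ and $\delta$. The class of $Y'$ gives
\[
\int_{Y'}\Omega=d\int_Y\omega^n+\frac dm\int_Y(mH+M)H^{n-1}=2d\int_Y\omega^n+O(m^{-1}).
\]
On $p^{-1}(G)$ we have $\Omega=(1+\frac1n\tr T)\,\omega^n\geq(2-\delta)\,\omega^n$. Therefore the integral of $\Omega$ over $Y'\setminus p^{-1}(G)$ is at most $C\delta+O(m^{-1})$. With \eqref{goodpart} and \eqref{badpart}, this proves the required inequality for $p^*\omega$, with $\ve/2$ in place of $\ve$, when $\delta$ is small and $m$ is large.

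Since $p$ is finite, $p^*H$ is ample. Choose a K\"ahler form $\omega''$ in its class and put $\omega'=(1-t)p^*\omega+t\omega''$. By \eqref{mu-bound} and dominated convergence, the inequality holds for $\omega'$ when $t>0$ is small.
\end{proof}

\begin{prop}\label{prop:finite}
Let $H$ be an ample line bundle on $X$, let $\omega\in c_1(H)$ be K\"ahler, and let $\alpha$ be a smooth closed real $(1,1)$ form with class in $N^1(X)$. For every $\bc\in\R^N$ and every $q$,
\[
h^q_\bc([\alpha],H)\leq\int_X\mu^q_\bc(\alpha,\omega).
\]
\end{prop}

\begin{proof}
Fix $\ve>0$ and start from $(Y_0,\gamma_0,\omega_0)=(X,\alpha,\omega)$. Suppose that we have constructed a tower $Y_0,\dots,Y_{j-1}$, a closed form $\gamma_{j-1}$ on $Y_{j-1}$, and a K\"ahler form $\omega_{j-1}$ in the class of $H|_{Y_{j-1}}$. Apply Lemma~\ref{lma:step} to these data, with $M=M_j$ and the vector $(c_j,\dots,c_N)$. For every sufficiently large $m_j$ it gives $(Y_j,\gamma_j,\omega_j)$ with $[\gamma_j]=[\gamma_{j-1}]-\frac{dc_j}{m_j}F_j$ and
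\[
\frac1d\int_{Y_j}\mu^q_{(c_{j+1},\dots,c_N)}(\gamma_j,\omega_j)\leq\int_{Y_{j-1}}\mu^q_{(c_j,\dots,c_N)}(\gamma_{j-1},\omega_{j-1})+\ve .
\]
By Lemma~\ref{lma:extend}, the section defining $Y_j$ extends to $X_j$. So $Y_0,\dots,Y_j$ is again a tower. After $N$ steps, \eqref{demailly} gives
\[
d^{-N}\,\hat h^q(Y_N,[\gamma_N])\leq\int_X\mu^q_\bc(\alpha,\omega)+N\ve .
\]
The left side can only decrease if we pass to a very general tower of the same type. The lower bound imposed on $m_j$ depends only on $\ve$ and on the choices made for $m_1,\dots,m_{j-1}$. Hence the same inequality holds for the iterated upper limit in Definition~\ref{def:h}. Let $\ve\to0$.
\end{proof}

We can now prove Theorem~\ref{thm:morse}, in a slightly more general form that is needed for singular subvarieties.

\begin{thm}\label{thm:morse2}
Let $\alpha$ and $\omega$ be smooth closed real $(1,1)$ forms on $X$ with classes in $N^1(X)$. Suppose that $\omega\geq0$, and that $\omega>0$ almost everywhere. Then \eqref{upper} and \eqref{lower} hold, where $Q_\omega(\alpha)$ is defined on the set $\{\omega>0\}$.
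\end{thm}

\begin{proof}
Write $\psi=\theta+q\pi$ with $\theta\in(0,\pi)$. By Euler's product formula,
\begin{equation}\label{sine}
g_{\bc(\theta,l)}(t)=\prod_{j=-l}^l\Big(1-\frac t{\theta+j\pi}\Big)\longrightarrow\frac{\sin(\theta-t)}{\sin\theta}
\end{equation}
locally uniformly on $\C$. In particular the Taylor coefficients converge. Let $A$ be Hermitian, let $D(s)=\det(A+sI)$, and let $Q(s)$ be the sum of $\arccot$ of the eigenvalues of $A+sI$. For real $s$, Taylor's formula gives
\[
\sin(\theta-\partial_s)D(s)=\Im\big(e^{\ii\theta}D(s-\ii)\big)=|D(s+\ii)|\,\sin(\theta-Q(s)).
\]
The function $Q(s)$ decreases strictly from $n\pi$ to $0$. So the $n$ roots of this polynomial are the points where $Q(s)=\theta+j\pi$, for $0\leq j<n$. It has exactly $q$ positive roots, and does not vanish at $0$, precisely when $\psi-\pi<Q(0)<\psi$. By the continuity of $\mu^q$, if $l\to\infty$ and $A'\to A$ then
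\begin{equation}\label{mu-limit}
\sin\theta\cdot\mu^q_{\bc(\theta,l)}(A')\longrightarrow
\begin{cases}
\Im\big(e^{\ii\psi}D(-\ii)\big)&\text{if }\psi-\pi<Q(0)<\psi,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Choose a sequence $(l_k,H_k,r_k)$ realizing the upper limit in Definition~\ref{def:b}, and choose K\"ahler forms $\chi_k\in H_k/r_k-[\omega]$. Apply Proposition~\ref{prop:finite} to the K\"ahler form $r_k(\omega+\chi_k)$. By scale invariance,
\begin{equation}\label{before-limit}
h^q_{\bc(\theta,l_k)/r_k}([\alpha],H_k)\leq\int_X\mu^q_{\bc(\theta,l_k)}(\alpha,\omega+\chi_k).
\end{equation}
Fix a K\"ahler form $\chi$. We have $(\chi+\chi_k)^n\geq\chi^n$, and the total masses converge because $[\chi_k]\to0$. So $(\chi+\chi_k)^n\to\chi^n$ in $L^1$. After passing to a subsequence, $\chi_k\to0$ almost everywhere. By \eqref{mu-bound} and \eqref{sine}, the integrand in \eqref{before-limit} is at most $C(\chi+\chi_k)^n$. These integrands are therefore uniformly integrable, and \eqref{upper} follows from \eqref{mu-limit}.

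For the second inequality, \eqref{sine} shows that in the limit of Definition~\ref{def:b},
\[
\sin\theta\cdot(-1)^q\int_XP_{\bc(\theta,l)/r}([\alpha],H)\longrightarrow(-1)^q\Im\big(e^{\ii\theta}\,\overline{z_X}\big)=\Im\big(e^{\ii\psi}\,\overline{z_X}\big).
\]
Now \eqref{lower} follows from Lemma~\ref{lma:euler}.
\end{proof}

\section{The lifted angle and obstructions in every phase}\label{sec:angle}

\begin{lma}\label{lma:Theta}
Under the assumptions of Theorem~\ref{thm:morse2}, the following hold.
\begin{enumerate}
\item[(i)] $\inf Q_\omega(\alpha)\leq\Theta_X^-$ and $\Theta_X^+\leq\sup Q_\omega(\alpha)$.
\item[(ii)] If $z_X\neq0$, then $\Theta_X^-\leq\Theta_X^+$.
\item[(iii)] If $z_X\neq0$ and $\Theta_X^+-\Theta_X^-<\pi$, then $[\Theta_X^-,\Theta_X^+]$ contains exactly one argument of $z_X$.
\end{enumerate}
\end{lma}

\begin{proof}
If $b_X(\psi)>0$, then \eqref{upper} shows that $\psi-\pi<Q_\omega(\alpha)<\psi$ at some point. This proves (i).

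Suppose that $z_X\neq0$, and let $\vartheta$ be one of its arguments. For every $\psi\in(\vartheta,\vartheta+\pi)\setminus\pi\Z$, the right side of \eqref{lower} is positive. So $b_X(\psi+2k\pi)>0$ for some $k$. Hence the image of the compact interval $[\Theta_X^-,\Theta_X^++\pi]$ in $\R/2\pi\Z$ contains the closed half circle from $\vartheta$ to $\vartheta+\pi$. The interval must have length at least $\pi$, which is (ii). If its length is less than $2\pi$, it embeds in the circle, and the half circle lifts to a subinterval $[\vartheta',\vartheta'+\pi]$. Then $\vartheta'$ is an argument of $z_X$ lying in $[\Theta_X^-,\Theta_X^+]$. It is unique because this interval has length less than $2\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:angle}]
The numbers $\Theta_X^\pm$ depend only on the classes. If $z_X\neq0$, Lemma~\ref{lma:Theta} gives
\[
\min_XQ_{\omega_0}(\alpha_0)\leq\Theta_X^-\leq\Theta_X^+\leq\max_XQ_{\omega_1}(\alpha_1).
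\]
If $z_X=0$, apply this to $\alpha_0+t\omega_0$ and $\alpha_1+t\omega_1$. The corresponding integral is a nonzero polynomial in $t$, so it does not vanish for small $t>0$. Letting $t\to0$ proves (i).

For (ii), let $\varphi\in\cH_\omega$ and let $\theta_0$ be the analytic lifted angle. Applying Lemma~\ref{lma:Theta} to $\alpha_\varphi$, we get
\[
\theta_0-\frac\pi2<\Theta_X^-\leq\Theta_X^+<\theta_0+\frac\pi2 .
\]
By Lemma~\ref{lma:Theta}(iii), the interval $[\Theta_X^-,\Theta_X^+]$ contains exactly one argument of $z_X$. This argument is congruent to $\theta_0$ modulo $2\pi$ and within $\frac\pi2$ of it. So it equals $\theta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Suppose that $Q_\omega(\alpha)\equiv\theta_0$. Then $z_X\neq0$, and Lemma~\ref{lma:Theta} gives $\Theta_X^\pm=\theta_0$. By compactness there is $\delta>0$ such that all the angles $\arccot\lambda_i$ lie in $[\delta,\pi-\delta]$ at every point of $X$.

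Let $V$ be an irreducible subvariety of dimension $0<p<n$. The pull-back of $\omega$ to $\tilde V$ is semipositive. It is positive on the dense Zariski open set where $\tilde V\to X$ is an immersion. On that set, by the min-max principle, the angle $Q_V$ of the restricted forms lies between the sum of the $p$ smallest and the sum of the $p$ largest of the $\arccot\lambda_i$. Thus
\[
\theta_0-(n-p)(\pi-\delta)\leq Q_V\leq\theta_0-(n-p)\delta .
\]
Lemma~\ref{lma:Theta}(i), applied to $\tilde V$, gives \eqref{obstruction}.

For the converse, Lemma~\ref{lma:Theta} on $\tilde V$ gives $0\leq\Theta_V^-\leq\Theta_V^+<\theta_0<\pi$. It also shows that $z_V$ has an argument $\vartheta_V\in[0,\theta_0)$. Therefore
\[
\Re z_V-\cot\theta_0\cdot\Im z_V=|z_V|\,\frac{\sin(\theta_0-\vartheta_V)}{\sin\theta_0}>0
\]
for all $V$ with $0<\dim V<n$. By \cite[Corollary 1.5]{CLT}, on a projective manifold with $z_X\in\R_{>0}\cdot e^{\ii\theta_0}$ and $\theta_0\in(0,\pi)$, these inequalities imply that \eqref{dHYM} is solvable.
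\end{proof}

\begin{rem}
If \eqref{dHYM} is solvable, Theorem~\ref{thm:morse} determines the whole function $b_X$. It equals $|z_X|\sin(\psi-\theta_0)$ for $\theta_0<\psi<\theta_0+\pi$ and vanishes elsewhere. So the cohomology in Definition~\ref{def:b} is asymptotically concentrated in one degree, and this degree records the branch of $\theta_0$.
\end{rem}

\begin{rem}\label{rem:explicit}
Suppose that $V$ is smooth, and that the restricted classes contain a solution of angle $\theta_V$ for some K\"ahler form on $V$. This form need not be the restriction of $\omega$. Then $\Theta_V^\pm=\theta_V$, and \eqref{obstruction} becomes
\[
\theta_0-(n-p)\pi<\theta_V<\theta_0 .
\]
This applies when $V$ is a curve, an abelian variety or a flag variety. In the last two cases invariant forms solve the equation, so $\theta_V$ is explicit.
\end{rem}

\begin{rem}
If we only assume $\cH_\omega\neq\emptyset$, the same proof gives \eqref{obstruction} with both bounds relaxed by $\frac\pi2$. For a curve $V$ the upper bound reads $\arg z_V<\theta_0+\frac\pi2$. This is the condition that fails in the counterexample of Chu-Lee \cite{ChuLee} to \cite[Conjecture 8.7]{CY}.
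\end{rem}

\section{Example on the blow-up of $\mathbb{CP}^n$}\label{sec:blowup}

We keep the notation of Proposition~\ref{prop:blowup}. Note that $z_X=\zeta_2^n-\zeta_1^n$.

\begin{proof}[Proof of Proposition~\ref{prop:blowup}]
The exceptional divisor and a general hyperplane are both isomorphic to $\mathbb{CP}^{n-1}$. The class $[\alpha]+\ii[\omega]$ restricts to $\zeta_1$ and $\zeta_2$ times the hyperplane class on them. Multiples of the Fubini-Study form give solutions on these divisors, with angles $(n-1)\arg\zeta_j$. So \eqref{blowup} is necessary by Remark~\ref{rem:explicit}.

Conversely, assume \eqref{blowup}. We use the Calabi ansatz as in \cite{JS}. Choose a $U(n)$-invariant K\"ahler form $\omega$ in the given class, with momentum coordinate $x\in[\Im\zeta_1,\Im\zeta_2]$. Every smooth function $f$ on this interval with $f(\Im\zeta_j)=\Re\zeta_j$ defines a smooth form in $[\alpha]$. Its eigenvalues are $f/x$, with multiplicity $n-1$, and $f'$. In terms of the path $\zeta(x)=f(x)+\ii x$, its angle is
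\[
Q=(n-1)\arg\zeta+\arg\zeta' .
\]

Put $w_j=e^{-\ii\theta_0}\zeta_j^n$. By \eqref{blowup}, we have $n\arg\zeta_j-\theta_0\in(-\pi,\pi)$ and $w_2-w_1>0$. So the horizontal segment $w(t)=(1-t)w_1+tw_2$, $0\leq t\leq1$, avoids $(-\infty,0]$. With the principal branch of the root, the path $\zeta(t)=e^{\ii\theta_0/n}w(t)^{1/n}$ runs from $\zeta_1$ to $\zeta_2$. Its argument is monotone, so $\theta_0-\pi<(n-1)\arg\zeta(t)<\theta_0$ for all $t$. From $n\zeta^{n-1}\zeta'=e^{\ii\theta_0}(w_2-w_1)$ we get
\[
\arg\zeta'(t)=\theta_0-(n-1)\arg\zeta(t)\in(0,\pi).
\]
Thus $\Im\zeta$ has positive derivative, and the path is the graph of a smooth function $f$ as above. The corresponding form has $Q\equiv\theta_0$.
\end{proof}

\begin{rem}
The obstruction is not detected by the arguments of the numbers $z_D$ of divisors. Let $n\geq4$. Choose $\arg\zeta_1=\arg\zeta_2+\frac{2\pi}{n-1}<\pi$, and take $|\zeta_1|$ much smaller than $|\zeta_2|$. The effective cone is spanned by $E$ and $H-E$, so $z_D$ is a positive multiple of $\zeta_2^{n-1}$ for every nonzero effective divisor $D$. Hence all divisors satisfy the inequality $\Im(z_D/z_X)<0$ that a solution would impose pointwise. Nevertheless \eqref{blowup} fails for every $\theta_0$, so no K\"ahler metric in the class admits a solution.
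\end{rem}

\begin{thebibliography}{99}

\bibitem{COS} Charbonneau, B., Oliveira, G., Sena-Dias, R., {\sl Deformed Hermitian-Yang-Mills equation on the manifold of full flags}, preprint, arXiv:2607.08622.

\bibitem{Chen} Chen, G., {\sl The $J$-equation and the supercritical deformed Hermitian-Yang-Mills equation}, Invent. Math. 225 (2021), 529--602.

\bibitem{ChuLee} Chu, J., Lee, M.-C., {\sl Hypercritical deformed Hermitian-Yang-Mills equation revisited}, J. Reine Angew. Math. 801 (2023); arXiv:2206.00387.

\bibitem{CLT} Chu, J., Lee, M.-C., Takahashi, R., {\sl A Nakai-Moishezon type criterion for supercritical deformed Hermitian-Yang-Mills equation}, J. Differential Geom. 126 (2024); arXiv:2105.10725.

\bibitem{CJY} Collins, T. C., Jacob, A., Yau, S.-T., {\sl $(1,1)$ forms with specified Lagrangian phase: a priori estimates and algebraic obstructions}, Camb. J. Math. 8 (2020), 407--452.

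\bibitem{CS} Collins, T. C., Shi, Y., {\sl Stability and the deformed Hermitian-Yang-Mills equation}, arXiv:2004.04831.

\bibitem{CXY} Collins, T. C., Xie, D., Yau, S.-T., {\sl The deformed Hermitian-Yang-Mills equation in geometry and physics}, Geometry and physics, Vol. I, 69--90, Oxford Univ. Press, 2018.

\bibitem{CY} Collins, T. C., Yau, S.-T., {\sl Moment maps, nonlinear PDE, and stability in mirror symmetry}, arXiv:1811.04824.

\bibitem{Correa} Correa, E. M., {\sl Deformed Hermitian Yang-Mills equation on rational homogeneous varieties}, arXiv:2304.02105.

\bibitem{DP} Datar, V., Pingali, V. P., {\sl A numerical criterion for generalised Monge-Amp\`ere equations on projective manifolds}, Geom. Funct. Anal. 31 (2021), 767--814.

\bibitem{Demailly} Demailly, J.-P., {\sl Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier 35 (1985), 189--229.

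\bibitem{DemaillyBook} Demailly, J.-P., {\sl Complex analytic and differential geometry}, online book, 2012.

\bibitem{ES} Eisenbud, D., Schreyer, F.-O., {\sl Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. 22 (2009), 859--888.

\bibitem{Faltings} Faltings, G., {\sl Stable $G$-bundles and projective connections}, J. Algebraic Geom. 2 (1993), 507--568.

\bibitem{FLZZ} Fu, J., Li, X., Zhang, D., Zhang, Z., {\sl Nakai-Moishezon type criteria for Hessian type equations on compact K\"ahler manifolds}, preprint, arXiv:2609.40238.

\bibitem{FYZ} Fu, J., Yau, S.-T., Zhang, D., {\sl The critical LYZ equation in K\"ahler geometry}, preprint, arXiv:2511.21492.

\bibitem{HJ} Han, X., Jin, X., {\sl Chern number inequalities of deformed Hermitian-Yang-Mills metrics on four dimensional K\"ahler manifolds}, arXiv:2008.06862.

\bibitem{JS} Jacob, A., Sheu, N., {\sl The deformed Hermitian-Yang-Mills equation on the blowup of $\mathbb P^n$}, arXiv:2009.00651.

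\bibitem{Kuronya} K\"uronya, A., {\sl Asymptotic cohomological functions on projective varieties}, Amer. J. Math. 128 (2006), 1475--1519.

\bibitem{LYZ} Leung, N. C., Yau, S.-T., Zaslow, E., {\sl From special Lagrangian to Hermitian-Yang-Mills via Fourier-Mukai transform}, Adv. Theor. Math. Phys. 4 (2000), 1319--1341.

\bibitem{Li25} Li, C., {\sl A real reduction of the manifold of Bridgeland stability conditions}, preprint, arXiv:2506.21995.

\bibitem{Li26} Li, C., {\sl A remark on stability conditions on smooth projective varieties}, preprint, arXiv:2601.22994.

\bibitem{LS} Lieb, E. H., Sokal, A. D., {\sl A general Lee-Yang theorem for one-component and multicomponent ferromagnets}, Comm. Math. Phys. 80 (1981), 153--179.

\bibitem{MSS} Marcus, A. W., Spielman, D. A., Srivastava, N., {\sl Interlacing families II: mixed characteristic polynomials and the Kadison-Singer problem}, Ann. of Math. (2) 182 (2015), 327--350.

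\bibitem{MMMS} Mari\~no, M., Minasian, R., Moore, G., Strominger, A., {\sl Nonlinear instantons from supersymmetric $p$-branes}, J. High Energy Phys. 2000, no. 1, Paper 5.

\bibitem{Song} Song, J., {\sl Nakai-Moishezon criterions for complex Hessian equations}, preprint, arXiv:2012.07956.

\bibitem{Zhang} Zhang, J., {\sl A note on the supercritical deformed Hermitian-Yang-Mills equation}, arXiv:2302.06592.

\end{thebibliography}

\end{document}
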